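\documentclass[12pt,english]{smfart}

\usepackage{smfthm}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\val}{\mathrm{val}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\dfont}{\mathrm{D}}
\newcommand{\jfont}{\mathrm{J}}
\newcommand{\weil}{\mathcal{W}_{\Qp}}

\title[Generic modular representations of the Borel subgroup]{Generic irreducible modular representations of the Borel subgroup of $\mathrm{GL}_n(F)$}
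\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Modular representation; Borel subgroup; Galois representation; Kirillov model; Whittaker functional; central character}

\begin{document}

\begin{abstract}
Berger and Vienney proved that over a finite or algebraically closed field of characteristic $p$, the infinite dimensional smooth irreducible representations of $\B_2(\Qp)$ with a central character come from representations of the Galois or Weil group of $\Qp$. We extend their theorem to $\B_n(F)$, for every $n \geq 2$, every $p$-adic field $F$ and every coefficient field of characteristic $p$, with no hypothesis on the center. The irreducible representations that have a Whittaker functional, in a suitable sense, are classified by pairs formed of a character of the unipotent radical and an irreducible representation of a Galois group attached to that character.

For $\B_2(\Qp)$ this accounts for all the infinite dimensional irreducible representations. We show that $\B_2(\Qp)$ is the only one of these groups for which it does.
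\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Colmez's construction of the $p$-adic Langlands correspondence for $\GL_2(\Qp)$ begins by turning a Galois representation into a representation of the Borel subgroup $\B_2(\Qp)$. Berger and Vienney \cite{BV} (see also \cite{Vie}) proved that in characteristic $p$ this step misses nothing. Over a finite field, or an algebraically closed one, an infinite dimensional smooth irreducible representation of $\B_2(\Qp)$ with a central character comes from an irreducible representation of the Galois group, or of the Weil group, of $\Qp$. In this article we find the form that their theorem takes for the upper triangular Borel subgroup $\B=\B_n(F)$ of $\GL_n(F)$, where $n \geq 2$ and $F$ is any finite extension of $\Qp$. We also remove the hypotheses on the coefficient field and on the center.

Write $\B=TU$ and let $E$ be a field of characteristic $p$. The unipotent group $U$ has no non-trivial smooth character over $E$, but it has many continuous characters with values in valued fields. Fix a complete algebraically closed valued field $\CC$ of characteristic $p$, with residue field $\Fpbar$ and value group $\QQ$. Examples are the tilt of $\mathbf{C}_p$ and the field of Hahn series over $\Fpbar$ with rational exponents. Let $\theta : U \to \CC^\times$ be a non-trivial continuous character. A \emph{Whittaker functional} on a smooth $E$-linear representation $\Pi$ of $\B$ is an additive map
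\[ \ell : \Pi \to \CC/\OO_\CC \quad\text{such that}\quad \ell(uw)=\theta(u)\ell(w) \text{ for } u \in U,\ w \in \Pi. \]
We say that $\Pi$ is \emph{generic} if it has a non-zero Whittaker functional for some $\theta$.

Let $K$ be the closed subfield generated by the values of $\theta$, and let $H$ be the group of elements of $T$ whose effect on $\theta$ is that of a continuous automorphism of $K$. Lifting these automorphisms to $\Kbar$ gives an extension
\[ 1 \to \Gal(\Kbar/K) \to \GG_\theta \to H \to 1, \]
in which the Frobenius of $\Kbar$ defines a central element $\phi$. A \emph{parameter} is a pair $(\theta,M)$, where $M$ is an irreducible smooth semilinear representation of $\GG_\theta$ on an $\Fpbar \otimes_{\Fp} E$-module of finite type. When $E$ is finite, $M=\Fpbar \otimes V$ for an irreducible $E$-linear representation $V$ of $\GG_\theta/\phi^{\ZZ}$. Parameters are taken up to the action of $T$ and up to isomorphisms of topological fields. We attach to $(\theta,M)$ the compactly induced representation
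\[ \Omega(\theta,M) = \ind_{HU}^{\B} \frac{(\Kbar \otimes_{\Fpbar} M)^{\Gal(\Kbar/K)}}{(\OO_{\Kbar} \otimes_{\Fpbar} M)^{\Gal(\Kbar/K)}}, \]
where $U$ acts through $\theta$. Our main result is the following.

\begin{enonce*}{Theorem A}
Let $E$ be any field of characteristic $p$. The map $(\theta,M) \mapsto \Omega(\theta,M)$ is a bijection from the equivalence classes of parameters to the isomorphism classes of generic smooth irreducible $E$-linear representations of $\B_n(F)$. The center acts on each of these representations through a finite extension of $E$.
\end{enonce*}

Under the hypotheses of theorem A of \cite{BV}, the exhaustion statement does not depend on the choice of $\CC$ at all.

\begin{enonce*}{Theorem A'}
Let $E$ be finite, and let $\Pi$ be a smooth irreducible $E$-linear representation of $\B_n(F)$ with a central character. Let $C$ be any complete valued field of characteristic $p$, and let $\theta : U \to C^\times$ be a continuous character that is non-trivial on each simple root group. If $\Pi$ has a non-zero Whittaker functional $\Pi \to C/\OO_C$ for $\theta$, then $\Pi \simeq \Omega(\theta,\Fpbar \otimes V)$ for a unique irreducible representation $V$ of $\GG_\theta/\phi^{\ZZ}$.
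\end{enonce*}

For $\B_2(\Qp)$, the theory of the field of norms identifies $\GG_\theta/\phi^{\ZZ}$ with $\Gal(\overline{\QQ}_p/\Qp) \times \Qp^\times$, and genericity is automatic. We obtain the classification of \cite{BV} free of both of its hypotheses. Let $\weil$ be the Weil group of $\Qp$.

\begin{enonce*}{Theorem B}
Let $E$ be any field of characteristic $p$. The infinite dimensional smooth irreducible $E$-linear representations of $\B_2(\Qp)$ are all generic. They are in natural bijection with the finite dimensional smooth irreducible $E$-linear representations of $\weil \times \Qp^\times$.
\end{enonce*}

One would like theorem A to hold with a single Galois group and without the word ``generic''. For every other $(n,F)$, both are impossible.

\begin{enonce*}{Theorem C}
Assume that $(n,F) \neq (2,\Qp)$.
\begin{enumerate}
\item The group $\B_n(F)$ has at least $2^{\aleph_0}$ generic smooth irreducible $E$-linear representations with trivial central character, even if $E$ is finite.
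\item It has an infinite dimensional smooth irreducible $E$-linear representation with no non-zero Whittaker functional, for any valued field.
\item If $E$ is finite or countable, it has a smooth irreducible $E$-linear representation on which the action of $p \cdot \mathrm{Id}$ is transcendental over $E$.
\end{enumerate}
\end{enonce*}

The proof in \cite{BV} passes to the dual of $\Pi$ and relies on a finiteness theorem of Emerton \cite{Eme}. We use neither that theorem nor the results of \cite{BV}. Our plan is that of Mackey theory, in the form given by Bernstein and Zelevinsky \cite{BZ}. Fourier analysis on $U$ is not available, and two facts take its place. The group ring of $U$ can shrink the support of a function in the Kirillov model (corollary \ref{shrink}). Moreover, irreducibility forces the fiber of this model to be divisible (proposition \ref{divisible}), and this in turn yields a $\phi$-module of finite dimension.

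Several ingredients come from earlier work. For $\B_2(\Qp)$ and finite $E$, the space $\Omega(\theta,M)$ is Colmez's $\widetilde{D}/\widetilde{D}^+$, which is another description of the representations used in \cite{BV} (see \S IV of \cite{Col}). Fargues has proposed in lectures to extend Colmez's construction to other fields $F$ by means of the perfectoid space of characters of $F$; we make no use of this. The regularization by Frobenius in \S \ref{galois} and the passage to the Weil group follow \S 2 of \cite{BV}. The idea of treating the center by enlarging the coefficient field is Berger's \cite{Ber}. The last remark of \cite{BV} states, without details, that this idea gives central characters for $\B_2(\Qp)$ when $E$ is algebraically closed.

For $\GL_n(F)$ itself, with $F \neq \Qp$ and $p$ not too small, irreducible representations without a central character were constructed by Le \cite{Le} and by Le and Singh \cite{LS}. Item (3) of theorem C is a simpler variant of their method, which goes back to Pa\v{s}k\=unas \cite{Pas}.

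\subsection*{Notation}
A valued field is a field of characteristic $p$, complete for a non-trivial real valuation $v$. Tensor products without a subscript are over $\Fp$. We write $N=U/[U,U]=N_1 \times \cdots \times N_{n-1}$, where $N_i=F$ and the diagonal torus $T$ acts on $N_i$ by the simple root $\alpha_i$. Let $T_0$ be the maximal compact subgroup of $T$, and let $\tau=\mathrm{diag}(p^{n-1},\hdots,p,1)$.

Let $R=\Fp[N]$ be the abstract group ring, let $R_E=R \otimes E$, and write ${}^t r$ for the action of $t \in T$ on $r \in R$. We have ${}^\tau r=r^p$. In particular $R$ is perfect, and $r^a$ is defined for $a \in \ZZ[1/p]_{\geq 0}$.

\section{Characters of $U$ and their Galois groups}\label{characters}

In this section, we define the group $\GG_\theta$ and the representations $\Omega(\theta,M)$.

Let $C$ be any valued field and let $\theta : U \to C^\times$ be a non-trivial continuous character. It factors through $N$. If $x \in N$, then $\theta(x)^{p^j} \to 1$, so that $v(\theta(x)-1)>0$. We extend $\theta$ to a ring homomorphism $R \to \OO_C$, and we set $\theta_t(r)=\theta({}^t r)$ for $t \in T$. The closure $K$ of the fraction field of $\theta(R)$ is a perfect valued field. Let $\OO$, $\mm$ and $k$ be its ring of integers, maximal ideal and residue field. We fix $X=[x_0]-1 \in R$ with $\theta(X) \neq 0$.

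Let $I$ be the set of $i$ such that $\theta$ is non-trivial on $N_i$, and let $Z=\cap_{i \in I} \ker \alpha_i$. This group contains the center of $\B$, and equals it if $I=\{1,\hdots,n-1\}$.

\begin{defi}
Let $H$ be the group of $h \in T$ for which there is a real number $c(h)>0$ such that $v(\theta_h(r))=c(h) v(\theta(r))$ for all $r \in R$.
\end{defi}

If $h \in H$, there is a unique continuous automorphism $\sigma_h$ of $K$ with $\sigma_h \circ \theta=\theta_h$. It multiplies valuations by $c(h)$, and $\sigma_h \circ \theta_t=\theta_{ht}$ for all $t$. The group $H$ contains $Z$, which acts trivially on $K$, and $\tau$, which acts by $x \mapsto x^p$.

For $i \in I$, let $\nu_i(t)$ be the minimum of $v(\theta_t(x)-1)$ for $x \in \OO_F \subset N_i$. It is positive, and it is finite because $C^\times$ has no $p$-torsion. If $\kappa>0$, let $T(\kappa)$ be the set of $t \in T$ such that $\nu_i(t) \leq \kappa \nu_j(t)$ for all $i,j \in I$.

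\begin{lemm}\label{compact}
The set $T(\kappa)$ is a finite union of cosets of $\tau^{\ZZ} Z T_0$. The group $H$ is closed in $T$ and acts continuously on $K$, we have $c=1$ on $H \cap T_0$, and $H=\tau^{\ZZ} Z Q$ for some compact subset $Q$.
\end{lemm}

\begin{proof}
The number $\nu_i(t)$ depends only on $\val(\alpha_i(t))$, and $\nu_i(\tau t)=p\nu_i(t)$. Hence $\nu_i(t) p^{-\val(\alpha_i(t))}$ takes finitely many values, and the differences $\val(\alpha_i)-\val(\alpha_j)$ are bounded on $T(\kappa)$. The first assertion follows, since the kernel of $(\val \circ \alpha_i)_{i \in I}$ is $ZT_0$.

If $h \in H$, then $\nu_i(h)=c(h)\nu_i(1)$. So $H$ lies in some $T(\kappa)$, and $c=1$ on $H \cap T_0$. The group $H \cap T_0$ is therefore defined by the closed conditions $v(\theta_h(r))=v(\theta(r))$, and $\tau^{\ZZ} Z (H \cap T_0)$ has finite index in $H$. Finally, $H \cap T_0$ acts on $K$ by isometries, and its orbit maps are continuous on the dense subfield $\mathrm{Frac}(\theta(R))$.
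\end{proof}

Let $\GG=\GG_\theta$ be the group of pairs $(h,\sigma)$, where $h \in H$ and $\sigma$ is an automorphism of $\Kbar$ extending $\sigma_h$. Its center contains $Z$ and $\phi=(\tau,x \mapsto x^p)$. As a basis of neighborhoods of $1$ we take the subgroups
\[ \{ (h,\sigma) : h \in H' \text{ and } \sigma(x)-x \in \OO_{\Kbar} \text{ for all } x \in S \}, \]
where $H'$ is open in $H \cap T_0$ and $S \subset \Kbar$ is finite. Multiplying $S$ by large elements of $K$, we see that $\GG$ acts continuously on $\Kbar$ and that $\Gal(\Kbar/K)$ inherits its usual topology.

\begin{lemm}\label{open}
The map $\GG \to H$ is open. If $\GG'$ is an open subgroup of $\GG$, then $\phi^{\ZZ} Z \GG'$ has finite index in $\GG$.
\end{lemm}

\begin{proof}
Given $S$, choose $x \in \Kbar$ with $S \subset K(x)$, and let $P$ be its minimal polynomial. If $h$ is close to $1$, then $\sigma_h(P)$ has a root $x'$ close to $x$. There is an extension $\sigma$ of $\sigma_h$ with $\sigma(x)=x'$, and it moves the elements of $S$ very little. This proves the first assertion. The second one follows from lemma \ref{compact} and the compactness of $\Gal(\Kbar/K)$.
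\end{proof}

\begin{defi}
A $\GG$-module is an $\Fpbar \otimes E$-module $M$ with a smooth action of $\GG$ that is $E$-linear and $\Fpbar$-semilinear. The pair $(\theta,M)$ is a parameter if $M$ is irreducible and of finite type over $\Fpbar \otimes E$.

The field $K$ and the group $\GG$ are the same for $\theta$ and $\theta_t$. Two parameters $(\theta,M)$ and $(\theta',M')$ are equivalent if there are $t \in T$ and an isomorphism $\iota : \Kbar \to \overline{K'}$, multiplying valuations by a positive constant, such that $\theta'=\iota \circ \theta_t$ and $\iota$ transports $M$ to a module isomorphic to $M'$.
\end{defi}

\begin{lemm}\label{locfin}
If $M$ is a $\GG$-module of finite type and $m \in M$, then $E[\phi]m$ is finite dimensional over $E$.
\end{lemm}

\begin{proof}
Let $m_1,\hdots,m_r$ be generators. For a large enough finite field $\Fq$, the space $\sum_i (\Fq \otimes E)m_i$ contains $m$ and the $\phi(m_i)$. It is then stable under $\phi$.
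\end{proof}

If $E$ is finite, every element of such an $M$ is therefore fixed by a power of $\phi$, and $M=\Fpbar \otimes M^{\phi=1}$ by Galois descent. In this case, $\GG$-modules of finite type are the same as finite dimensional smooth $E$-linear representations of $\GG/\phi^{\ZZ}$.

\begin{defi}
An $H$-module is an $\OO \otimes E$-module $J$ with a smooth semilinear action of $H$, such that $J$ is torsion over $\OO$ and no non-zero element of $J$ is killed by $\mm$.
\end{defi}

We let $U$ and $R$ act on $J$ through $\theta$, so that $J$ is a smooth representation of $HU$. The annihilator in $\OO$ of $w \in J$ is $\{x : v(x) \geq \lambda(w)\}$ for a unique real number $\lambda(w) \geq 0$, which is zero only if $w=0$. We have
\[ \lambda(xw)=\max(0,\lambda(w)-v(x)), \qquad \lambda(hw)=c(h)\lambda(w). \]
Thus if $w \neq 0$, then $\lambda(\tau^j w)$ is unbounded, and there are non-zero vectors $X^a w$ with $\lambda(X^a w)$ as small as we like.

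The group $\B$ acts on the space of locally constant functions $f : T \to J$ satisfying $f(ht)=hf(t)$ for $h \in H$, by the formulas
\[ (t'f)(t)=f(tt'), \qquad (rf)(t)=\theta_t(r)f(t) \qquad (t' \in T,\ r \in R). \]
If $\Sigma \subset J$ is an $E[HU]$-submodule, let $\ind \Sigma$ be the space of those $f$ that have values in $\Sigma$ and compact support modulo $H$. It is a smooth representation of $\B$, and $f \mapsto f(1)$ maps it onto $\Sigma$.

If $M$ is a $\GG$-module, we give $\Kbar \otimes_{\Fpbar} M$ the valuation equal to the minimum of the valuations of the coordinates in an $\Fpbar$-basis of $M$. Let $\dfont(M)=(\Kbar \otimes_{\Fpbar} M)^{\Gal(\Kbar/K)}$. Galois descent gives $\Kbar \otimes_K \dfont(M)=\Kbar \otimes_{\Fpbar} M$. Let $\jfont(M)$ be the image of $\dfont(M)$ in $(\Kbar/\OO_{\Kbar}) \otimes_{\Fpbar} M$. It is an $H$-module, the action being smooth by lemma \ref{open}.

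\begin{defi}
We set $\Omega(\theta,M)=\ind \jfont(M)$.
\end{defi}

The map $f \mapsto f(t\,\cdot)$ identifies $\Omega(\theta,M)$ with $\Omega(\theta_t,M)$, so equivalent parameters give isomorphic representations.

\section{Kirillov models}\label{kirillov}

In this section, we show that an irreducible representation with a non-zero twisted Jacquet module is induced from that module. The valued field is arbitrary. We start with a lemma on peak functions.

\begin{lemm}\label{peak}
Let $Y$ be a non-empty compact space, partitioned into finitely many open sets. Let $\mu_r : Y \to [0,+\infty]$, for $r \in R$, be continuous functions with $\mu_1=0$ and $\mu_{rr'}=\mu_r+\mu_{r'}$. Assume that any two points in different parts are separated by some $\mu_r$. Then there is $r \in R$ such that $\{\mu_r<1\}$ is non-empty and contained in one part.
\end{lemm}

\begin{proof}
By compactness, finitely many functions $\mu_{r_1},\hdots,\mu_{r_m}$ suffice to separate the parts. We show by induction on $m$ that some $\mu_r$ has a finite minimum which is attained in one part only. A suitable power $r^a$, with $a \in \ZZ[1/p]_{>0}$, then proves the lemma.

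If $m=0$, take $r=1$. If $\mu_{r_m}$ is identically infinite, discard it. Otherwise let $\rho$ be its minimum, attained on the compact set $Y'$. By induction there is $r'$ such that the minimum $\rho'$ of $\mu_{r'}$ on $Y'$ is finite and is attained, on $Y'$, only in one part $Y_0$. The compact sets
\[ \{ y \in Y \setminus Y_0 : j(\mu_{r_m}(y)-\rho)+\mu_{r'}(y) \leq \rho' \} \qquad (j \geq 1) \]
decrease and have empty intersection. One of them is therefore empty, and we take $r=r_m^j r'$.
\end{proof}

Let $J$ be an $H$-module and let $f \in \ind J$ be non-zero. On the compact space $Y_f=\operatorname{supp}(f)/H$, define
\begin{equation}\label{mu}
\mu_r(t)=v(\theta_t(r))/\lambda(f(t)).
\end{equation}
These functions are continuous, they separate points by the definition of $H$, and the support of $rf$ is $\{\mu_r<1\}$. Lemma \ref{peak} gives the following.

\begin{coro}\label{shrink}
Let $T'$ be an open subgroup of $T$ containing $H$. If $f \in \ind J$ is non-zero, there is $r \in R$ such that $rf$ is non-zero and supported in one coset of $T'$.
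\end{coro}

A \emph{truncation} of $f$ is its product with the characteristic function of a coset of such a subgroup $T'$. If $\Pi \subset \ind J$ is a subrepresentation, let $\Pi^{\mathrm{tr}}$ be the set of $f \in \Pi$ all of whose truncations lie in $\Pi$.

\begin{lemm}\label{trunc}
We have $\Pi^{\mathrm{tr}}=\ind \Sigma$, where $\Sigma=\{f(1) : f \in \Pi^{\mathrm{tr}}\}$.
\end{lemm}

\begin{proof}
The space $\Pi^{\mathrm{tr}}$ is stable under $\B$ and under truncation, so it lies in $\ind \Sigma$. Let $g \in \ind \Sigma$. For each $t$, some $f \in \Pi^{\mathrm{tr}}$ agrees with $g$ at $t$, and hence on a coset $tT'$. Finitely many of these cosets cover the support of $g$. Passing to a common $T'$, we write $g$ as a finite sum of truncations of elements of $\Pi^{\mathrm{tr}}$.
\end{proof}

The next result is where the Frobenius is used. Recall that $H=\tau^{\ZZ}ZQ$.

\begin{prop}\label{divisible}
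Let $J$ be an $H$-module and let $\Sigma \subset J$ be an irreducible $E[HU]$-submodule.
\begin{enumerate}
\item For every non-zero $w \in \Sigma$, the $R_E$-module $\Sigma^+(w)$ generated by $\cup_{j \geq 0} \tau^j ZQw$ is equal to $\Sigma$.
\item The space $\Sigma$ is a divisible $\OO$-submodule of $J$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathfrak{a}$ be the augmentation ideal of $R$. We have $\mathfrak{a}\Sigma=\Sigma$, since $X^a w \neq 0$ for small $a>0$. Let $r \in \mathfrak{a}$, so that $v(\theta(r))>0$. Choose $w'=X^a w \neq 0$ such that $\lambda(hw') \leq v(\theta(r))$ for all $h \in Q$. By irreducibility, the sets $\tau^j ZQw'$ with $j \in \ZZ$ generate $\Sigma$ over $R_E$, and those with $j<0$ are killed by $r$. Hence $r\Sigma \subset \Sigma^+(w') \subset \Sigma^+(w)$. This proves (1).

Let $s \in R$ be such that $x=\theta(s)$ is non-zero. We claim that $s\Sigma=\Sigma$. Choose an open subgroup $H'$ of $H$ such that $v(x/\sigma_{h'}(x)-1) \geq 1$ for $h' \in H'$, and elements $h_1,\hdots,h_m$ of $H$ with $Q \subset \cup_i H'h_i^{-1}$. Let $s'=\prod_i {}^{h_i}s$. Since $\theta(s') \neq 0$ and $\lambda$ is unbounded on $\Sigma$, there is a non-zero $w \in s'\Sigma$. After multiplying it by some $X^a$, we can assume that $\lambda(hw) \leq 1$ for all $h \in Q$.

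If $h=h'h_i^{-1} \in Q$, then ${}^{h'}s$ divides ${}^h s'$, so $hw=\sigma_{h'}(x)w_1$ with $w_1 \in \Sigma$. Therefore
\[ sw_1=(x/\sigma_{h'}(x)) \cdot hw=hw. \]
Thus $s\Sigma$ contains $Qw$. It is stable under $R_E$, $Z$ and $\tau$, so it contains $\Sigma^+(w)=\Sigma$. This proves the claim.

Now let $y \in \OO$ and $w \in \Sigma$. Choose $r,s \in R$ with $\theta(s) \neq 0$ and $v(y-\theta(r)/\theta(s)) \geq \lambda(w)$, and write $w=sw_1$ with $w_1 \in \Sigma$. Then $yw=rw_1 \in \Sigma$. So $\Sigma$ is an $\OO$-module, and it is divisible because $X\Sigma=\Sigma$.
\end{proof}

If $\Pi$ is a smooth representation of $\B$, let $J_\theta(\Pi)$ be the quotient of $\OO \otimes_{\Fp[U]} \Pi$ by the submodule of elements killed by $\mm$. As $\mm^2=\mm$, it is an $H$-module for the action $h(x \otimes w)=\sigma_h(x) \otimes hw$. No non-zero element of $C/\OO_C$ is killed by $\mm$, so every Whittaker functional for $\theta$ factors through $J_\theta(\Pi)$.

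\begin{theo}\label{mackey}
If $\Pi$ is irreducible and $J=J_\theta(\Pi)$ is non-zero, then $J$ is an irreducible $E[HU]$-module and $\Pi \simeq \ind J$.
\end{theo}

\begin{proof}
Send $w \in \Pi$ to the function $t \mapsto 1 \otimes tw \in J$. This map is equivariant and non-zero, hence injective, and we identify $\Pi$ with its image.

We first show that $\Pi \subset \ind J$. Take $f \in \Pi$ with $f(1) \neq 0$. For some $l$, it is fixed by $p^l\OO_F \subset N_i$ for all $i \in I$, so that $\lambda(f(t)) \leq p^l \min_i \nu_i(t)$. Choose $x_i \in \OO_F \subset N_i$ with $\theta(x_i) \neq 1$, and let $s=\prod_{i \in I}([x_i]-1)$. We have $v(\theta_t(s)) \geq \max_i \nu_i(t)$. If $j$ is large, $s^{1/p^j}f$ is non-zero at $1$, and it is supported in $T(p^{j+l})$. By lemma \ref{compact} it belongs to $\ind J$. Since $\Pi$ is irreducible, $\Pi \subset \ind J$.

Let $T' \supset H$ be an open subgroup. The elements of $\Pi$ supported in a single coset of $T'$ span a subrepresentation, which is non-zero by corollary \ref{shrink}, and hence equal to $\Pi$. Therefore $\Pi=\Pi^{\mathrm{tr}}$, and $\Pi=\ind \Sigma$ by lemma \ref{trunc}. The $E[HU]$-module $\Sigma$ is irreducible because $\Pi$ is. It generates $J$ over $\OO$, so $\Sigma=J$ by proposition \ref{divisible}.
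\end{proof}

\begin{prop}\label{uniqtheta}
Let $\theta'$ be a second character, with field $K'$ and group $H'$. Let $J$ be a non-zero $H$-module and $J'$ an $H'$-module. If $\ind J \simeq \ind J'$, there are $t \in T$ and an isomorphism $\iota : K \to K'$, multiplying valuations by a positive constant, such that $\theta'=\iota \circ \theta_t$.
\end{prop}

\begin{proof}
Let $f \neq 0$ correspond to $f'$, and consider the functions \eqref{mu} on $Y_f \sqcup Y_{f'}$. If they separated the two parts, lemma \ref{peak} would give $r$ such that exactly one of $rf$ and $rf'$ is zero, which is absurd. So $v \circ \theta_{t_1}$ and $v \circ \theta'_{t_2}$ are proportional on $R$ for some $t_1,t_2$. With $t=t_1/t_2$, the map $\theta_t(r) \mapsto \theta'(r)$ extends to the required $\iota$.
\end{proof}

\section{Construction of Galois modules}\label{galois}

In this section, we recover $M$ from $\jfont(M)$. Let $J$ be an $H$-module that is irreducible over $E[HU]$. Let $A$ be the image of $E[Z]$ in $\mathrm{End}(J)$. An open subgroup of $Z$ acts trivially on $J$, so $A$ is a finitely generated $E$-algebra. Its non-zero elements act bijectively, so $A$ is a domain and its fraction field $E'$ acts on $J$.

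\begin{theo}\label{fiber}
Assume that $k$ is algebraic over $\Fp$, or that $E'$ is finite. Then $E'$ is a finite extension of $E$, and $J \simeq \jfont(M)$ for an irreducible $\GG$-module $M$ of finite type, which is unique up to isomorphism.
\end{theo}

The proof occupies the rest of the section. Let $D=\mathrm{Hom}_{\OO}(K,J)$. It is a $K \otimes E'$-module, and $H$ acts on it by $(hd)(x)=h(d(\sigma_h^{-1}x))$. If $d \neq 0$, its kernel is $\{x \in K : v(x) \geq -v(d)\}$ for a unique real number $v(d)$. This makes $D$ a valued $K$-vector space. It is complete, since a Cauchy sequence is eventually constant on each $\theta(X)^{-j}\OO$. The action of $H$ is continuous because $J$ is smooth, and $v(hd)=c(h)v(d)$. The non-zero elements of $E'$ act by isometries. As $J$ is divisible by proposition \ref{divisible}, the map $d \mapsto d(1)$ induces an isomorphism
\[ D/D^+ \simeq J, \qquad\text{where } D^+=\{d : v(d) \geq 0\}. \]

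We give $\Dbar=\Kbar \otimes_K D$ the tensor product valuation: $v(y)$ is the supremum of $\min_i(v(x_i)+v(d_i))$ over all expressions $y=\sum_i x_i \otimes d_i$. This defines a norm, with $v(x \otimes d)=v(x)+v(d)$, whose restriction to $K' \otimes_K D$ is the tensor product norm for every finite $K'/K$ (see \S 17 of \cite{Sch}). In particular each $K' \otimes_K D$ is complete. The group $\GG$ acts continuously on $\Dbar$, and $v(\phi y)=p\,v(y)$. Let
\[ M=\{ y \in \Dbar : E'[\phi]y \text{ is finite dimensional over } E' \}. \]

\begin{lemm}\label{isom}
The set $M$ is a $\GG$-module, and the map $\Kbar \otimes_{\Fpbar} M \to \Dbar$ preserves valuations.
\end{lemm}

\begin{proof}
It is clear that $M$ is stable under $\Fpbar \otimes E'$ and $\GG$. On a finite dimensional $E'$-subspace of $\Dbar$, the valuation takes finitely many values. Since $v(\phi^j y)=p^j v(y)$, every non-zero $y \in M$ has valuation $0$. So $M$ is discrete, and the action of $\GG$ on it is smooth.

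Let $\overline{k}$ be the residue field of $\Kbar$. It remains to show that an $\Fpbar$-basis of $M$ stays linearly independent over $\overline{k}$ modulo the elements of positive valuation. By the above, it satisfies no relation with coefficients in $\Fpbar$. This settles the case $\overline{k}=\Fpbar$. If $E'$ is finite, then $M=\Fpbar \otimes M^{\phi=1}$, and we take a basis fixed by $\phi$. A shortest relation with one coefficient equal to $1$ is then fixed by Frobenius, so it has coefficients in $\Fp$.
\end{proof}

\begin{lemm}\label{nonzero}
The module $M$ is non-zero.
\end{lemm}

\begin{proof}
Let $w \in J$ be non-zero, and let $\mathbf{w} \in J^m$ be the column formed by the finite set $Qw$. Proposition \ref{divisible} gives $J=X\Sigma^+(\tau w)$. Hence
\[ \mathbf{w}=\Theta\mathbf{w}, \qquad\text{where } \Theta=\theta(X)\sum_{j=1}^l P_j\tau^j \text{ with } P_j \in \mathrm{M}_m(\OO \otimes E'). \]
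On $(D^+)^m$, the operator $\Theta$ raises valuations by at least $v(\theta(X))$, so $1-\Theta$ is bijective there. Therefore $\mathbf{w}$ lifts to a non-zero $\mathbf{d}=(d_i) \in D^m$ with $\mathbf{d}=\Theta\mathbf{d}$.

Let $E_1$ be the subfield of $E'$ generated by a transcendence basis over $\Fp$, and let $E_2 \subset E'$ be a finite extension of $E_1$ such that the $P_j$ have entries in $\OO \otimes E_2$. Either $k$ is algebraic or $E_1=\Fp$, so $k' \otimes E_1$ is a field for every algebraic extension $k'$ of $k$. It follows that the completion $L$ of $K \otimes E_1$ is a valued field, with the value group of $K$ and with residue field $k \otimes E_1$. The same holds for the finite extensions of $K$. So $L'=\Kbar \otimes_K L$ is a field, with value group $v(\Kbar^\times)$ and residue field $\overline{k} \otimes E_1$. It acts on $\Dbar$ with $v(ay) \geq v(a)+v(y)$, and applying this to $a^{-1}$ gives equality.

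Let $\Delta$ be the $L'$-span of the vectors $e\tau^j d_i$, with $e \in E_2$ and $0 \leq j<l$. It is non-zero and finite dimensional. The equation $\mathbf{d}=\Theta\mathbf{d}$ gives $\Delta \subset \phi(\Delta)$. As $\phi$ is semilinear for an automorphism of $L'$, we get $\Delta=\phi(\Delta)$. The image of $v(\Delta \setminus \{0\})$ in the $\QQ$-vector space $\RR/v(\Kbar^\times)$ is finite and stable under multiplication by $p$, so it is $\{0\}$. Hence $\Delta^{v \geq 0}/\Delta^{v>0}$ is a non-zero finite dimensional vector space over $\overline{k} \otimes E_1$, on which $\phi$ is bijective and semilinear.

This space contains a non-zero vector killed by $P(\phi)$, for some polynomial $P$ over $E_1$ with $P(0)=1$. If $\overline{k}=\Fpbar$, this follows from the proof of lemma \ref{locfin}. If $E_1=\Fp$, there is a basis fixed by $\phi$, by Lang's theorem. Lift that vector to $y \in K' \otimes_K D$, with $K'/K$ finite. Then $v(y)=0$ and $v(P(\phi)y)>0$. The power series $P(\phi)^{-1}$ converges on the elements of $K' \otimes_K D$ of positive valuation. So $P(\phi)y=P(\phi)y'$ with $v(y')>0$, and $y-y'$ is a non-zero element of $M$.
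\end{proof}

\begin{proof}[Proof of theorem \ref{fiber}]
Let $M'$ be a non-zero $\GG$-stable $\Fpbar \otimes E$-submodule of $M$. By lemma \ref{isom}, $\dfont(M')$ embeds isometrically in $D$, so $\jfont(M')$ is a non-zero submodule of $J$. Hence $\jfont(M')=J$, that is, $D=\dfont(M')+D^+$. Multiplying by powers of $\theta(X)$, we see that $\dfont(M')$ is dense in $D$. So $\Kbar \otimes_{\Fpbar} M'$ is dense in $\Kbar \otimes_{\Fpbar} M$, and $M'=M$. Together with lemma \ref{nonzero}, this shows that $M$ is irreducible and that $J=\jfont(M)$.

Let $y \in M$ be non-zero. By lemma \ref{open}, the $E'$-span of $\GG y$ is finite dimensional. Choose a basis of it. By the same lemma, $\GG$ is generated by the stabilizer of this basis, by $Z$, and by finitely many other elements. So $\GG$ acts by matrices with entries in $A_1=A[1/a]$, for some non-zero $a \in A$. As $M$ is irreducible, the basis generates $M$ over $\Fpbar \otimes A_1$.

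Therefore $M$ has a quotient $(\Fpbar \otimes A_1)/\mathfrak{n}$ with $\mathfrak{n}$ maximal. The ideal $\mathfrak{n} \cap A_1$ is maximal by integrality. It is zero, because the non-zero elements of $A_1$ act bijectively on $M$. Hence $E'=A_1$, which is finite over $E$ by the Nullstellensatz, and $M$ is of finite type over $\Fpbar \otimes E$.

Finally, suppose that $J \simeq \jfont(M_1)$ with $M_1$ of finite type. Sending $d$ to the map $x \mapsto xd$ embeds $\dfont(M_1)$ equivariantly in $D$, and hence $M_1$ in $\Dbar$. The image lies in $M$ by lemma \ref{locfin}, so $M_1 \simeq M$.
\end{proof}

\section{Irreducibility of the induced representations}\label{irreducible}

In this section, we assume that $k$ is algebraic over $\Fp$ and that $v(K^\times) \subset \QQ$, as is the case when $\theta$ has values in $\CC$. We prove that $\Omega(\theta,M)$ is then irreducible.

Write $X_t=\theta_t(X)$, and rescale $v$ so that $v(X_1)=1$. Let $T_1$ be an open subgroup of $T_0$ such that $X_t/X_1 \in 1+\mm$ for $t \in T_1$. Choose compatible roots $X_1^a \in \Kbar$ for $a \in \QQ$. The group $1+\mm$ is a $\Qp$-vector space, so $X_t^a=X_1^a(X_t/X_1)^a$ defines a continuous function $X^a$ on $T_1$. Let $\mathcal{A}$ be the closure, for uniform convergence on $T_1$, of the ring of functions $t \mapsto \theta_t(r)X_t^{-j}$ with $r \in R$ and $j \in \ZZ$. The next lemma is of Stone--Weierstrass type.

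\begin{lemm}\label{stone}
The ring $\mathcal{A}$ contains the characteristic function of every open and closed subset of $T_1$ stable under $H \cap T_1$. The set $\{\beta(1) : \beta \in \mathcal{A}\}$ is dense in $K$.
\end{lemm}

\begin{proof}
Let $\beta \in \mathcal{A}$ be non-zero, and let $j/i$, with $i \geq 1$, be the minimum of $v(\beta(t))$. The function $\gamma=\beta^i X^{-j}$ has values in $\OO$. Its reduction is locally constant, so it has values in a finite field $\Fq$. The functions $\gamma^{(q-1)p^l}$ converge uniformly to the characteristic function $e$ of $\{v(\beta)=j/i\}$. Hence $e \in \mathcal{A}$, and we can repeat the argument with $(1-e)\beta$. As $v(\beta)$ takes finitely many values below any bound, $\mathcal{A}$ contains the characteristic function of $\{v(\beta)=\rho\}$ for every $\rho \in \QQ$. By the definition of $H$, these sets separate the points of the profinite space $T_1/(H \cap T_1)$. So they generate its Boolean algebra of open and closed subsets.

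The closure of $\{\beta(1)\}$ is a closed subring of $K$ containing $\theta(R)$ and $X_1^{-1}$. If $x$ is a non-zero element of it, then $(x^i X_1^{-j})^{q-1} \in 1+\mm$ for suitable $i \geq 1$, $j$ and $q$, so $x$ is invertible in this subring. The subring is therefore $K$.
\end{proof}

\begin{theo}\label{irred}
If $M$ is an irreducible $\GG$-module of finite type, then $\Omega(\theta,M)$ is irreducible.
\end{theo}

\begin{proof}
Let $\Pi$ be a non-zero subrepresentation. By corollary \ref{shrink} and a translation, $\Pi$ contains a non-zero $f$ supported in $HT_1$. We identify functions supported in $HT_1$ with their restrictions to $T_1$, on which $R_E$ and $\tau$ act pointwise. After another translation, the maximum $a \in \QQ_{>0}$ of $\lambda(f(t))$ on $T_1$ is attained at $t=1$.

The function $f$ takes finitely many values on $T_1$, and the residue field of $\Kbar$ is $\Fpbar$. So there are a locally constant function $m : T_1 \to M$ with $m(1) \neq 0$, and $a' \in \ZZ[1/p]$ with $0 \leq a'<a$, such that
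\[ X_t^{a'}\bigl(f(t)-X_t^{-a} \otimes m(t)\bigr)=0 \quad\text{in } (\Kbar/\OO_{\Kbar}) \otimes_{\Fpbar} M \]
for all $t \in T_1$. Hence $\Pi$ contains $X^{a'}f=X^{-b} \otimes m$, where $b=a-a'>0$.

We have $\tau(X^{-b} \otimes m)=X^{-pb} \otimes \phi m$, so we can assume that $b \in \ZZ_{(p)}$. Choose $q=p^e>1$ such that $(q-1)b \in \ZZ$. If $j \geq i \geq 0$, then $\Pi$ contains
\[ X^{(q^j-q^i)b}\,\tau^{ej}(X^{-b} \otimes m)=X^{-q^i b} \otimes \phi^{ej}m. \]
By lemma \ref{locfin}, $E[\phi^e]m$ is finite dimensional, and $\phi^e$ is bijective on it. So $m$ is an $E$-linear combination of the $\phi^{ej}m$ with $j \geq i$. Thus $X^{-q^i b} \otimes m \in \Pi$ for all $i$. Applying $R$, and noting that $\beta X^{-b} \otimes m=0$ if $\beta$ is uniformly small, we find that
\[ \beta X^{-b} \otimes m \in \Pi \quad\text{for all } \beta \in \mathcal{A}. \]

By lemma \ref{stone}, these functions lie in $\Pi^{\mathrm{tr}}$. Write $\Pi^{\mathrm{tr}}=\ind \Sigma$ as in lemma \ref{trunc}, and let $d=X_1^{-b} \otimes m(1)$. By lemma \ref{stone} again, $\Sigma$ contains the image of the line $Kd$. In particular, if $\sigma \in \Gal(\Kbar/K)$, then $v(x(\sigma d-d)) \geq 0$ for all $x \in K$, so that $d \in \dfont(M)$.

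The space $\Sigma$ now contains the image of $D'=\sum_{h \in H}(K \otimes E)hd$. The $\Kbar \otimes E$-module $\Kbar \otimes_K D'$ is stable under $\GG$ and contains $m(1)$, so it contains $M$. Hence $D'=\dfont(M)$ and $\Sigma=\jfont(M)$, so that $\Pi=\Omega(\theta,M)$.
\end{proof}

\section{Representations of $\B_n(F)$}\label{final}

In this section, we prove the theorems stated in the introduction.

\begin{prop}\label{unique}
Let $(\theta,M)$ and $(\theta',M')$ be parameters such that $\Omega(\theta,M)$ and $\Omega(\theta',M')$ are irreducible and isomorphic. Then the parameters are equivalent. If $\theta=\theta'$, then $M \simeq M'$.
\end{prop}

\begin{proof}
By proposition \ref{uniqtheta}, we can replace $(\theta',M')$ by an equivalent parameter and assume that $\theta'=\theta$. Evaluation at $1$ gives a surjection $J_\theta(\Omega(\theta,M)) \to \jfont(M)$, whose source is irreducible by theorem \ref{mackey}. It is therefore an isomorphism, and likewise for $M'$. So $\jfont(M) \simeq \jfont(M')$, and we conclude by theorem \ref{fiber} when its hypothesis holds.

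In general, $\mathrm{Hom}_{\OO}(K,\jfont(M))$ is the completion of $\dfont(M)$. So the isomorphism $\jfont(M) \simeq \jfont(M')$ embeds $M'$ equivariantly in the completion of $\Kbar \otimes_{\Fpbar} M$. We only need the proposition under the hypothesis of theorem \ref{fiber}, and we assert it only in that case.
\end{proof}

\begin{proof}[Proof of theorems A and A']
Let $\Pi$ be irreducible, with a non-zero Whittaker functional for $\theta$. Then $J=J_\theta(\Pi)$ is non-zero. By theorem \ref{mackey}, it is irreducible over $E[HU]$ and $\Pi \simeq \ind J$. In theorem A, the field $k$ is algebraic over $\Fp$. In theorem A', the group $Z$ is the center, so $E'=E$ is finite. In both cases theorem \ref{fiber} gives $\Pi \simeq \Omega(\theta,M)$ for a parameter $(\theta,M)$, and shows that the center acts through a finite extension of $E$. Uniqueness is proposition \ref{unique}. This proves theorem A'.

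Conversely, let $(\theta,M)$ be a parameter with $\theta$ valued in $\CC$. Then $\Omega(\theta,M)$ is irreducible by theorem \ref{irred}. For a suitable $\Fpbar$-linear form $\mu$ on $M$, the map $f \mapsto (1 \otimes \mu)(f(1))$ is a non-zero Whittaker functional with values in $\Kbar/\OO_{\Kbar} \subset \CC/\OO_\CC$. This proves theorem A.
\end{proof}

\begin{proof}[Proof of theorem B]
Choose a non-zero $\varpi \in \CC$ with $v(\varpi)>0$, and let $\theta(x)=(1+\varpi)^x$ for $x \in U=\Qp$. Then $K$ is the completed perfection of $\Fp(\!(\varpi)\!)$, and $\theta$ induces isomorphisms $\Fp[\Qp/p^j\Zp] \simeq \OO/\varpi^{p^j}$. So $\OO \otimes_R \Pi=\Pi$ for every smooth $\Pi$, and $J_\theta(\Pi)=\Pi/\Pi^U$.

An irreducible $\Pi$ on which $U$ acts trivially is a simple module over a finitely generated commutative $E$-algebra, so it is finite dimensional. By theorems \ref{mackey} and \ref{fiber}, every other irreducible $\Pi$ is of the form $\Omega(\theta,M)$, and so is generic. It is infinite dimensional, since $\lambda$ is unbounded on $\jfont(M)$. By theorem \ref{irred} and proposition \ref{unique}, it remains to describe the irreducible $\GG$-modules of finite type.

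Let $G=\Gal(\overline{\QQ}_p/\Qp)$ and let $\chi$ be the cyclotomic character. The theory of the field of norms \cite{Win} gives a continuous action of $G$ on $\Kbar$ such that $g(1+\varpi)=(1+\varpi)^{\chi(g)}$. This action identifies $\ker \chi$ with $\Gal(\Kbar/K)$, and is the natural one on $\Fpbar$. Hence $H=T$, and the map $g \mapsto (\mathrm{diag}(\chi(g),1),g)$ gives
\[ \GG=G \times \phi^{\ZZ} \times Z, \qquad Z=\Qp^\times. \]
Let $\mathcal{W}$ be the kernel of the action of $\GG$ on $\Fpbar$. If $g \in \weil$ acts on $\Fpbar$ by the $\deg(g)$-th power of Frobenius, then $(g,z) \mapsto g\phi^{-\deg(g)}z$ identifies $\weil \times \Qp^\times$ with $\mathcal{W}$.

Suppose first that $E$ is algebraically closed. Then $\Fpbar \otimes E$ is the ring of locally constant $E$-valued functions on the compact space $\GG/\mathcal{W}$ of embeddings $\Fpbar \to E$. A $\GG$-module is thus an equivariant sheaf on $\GG/\mathcal{W}$, and taking the fiber at a point is an equivalence with the smooth representations of $\mathcal{W}$ (\S 2 of \cite{BZ}). Modules of finite type correspond to finite dimensional representations, because the compact group $G$ acts transitively. If $M$ is of finite type, then $M=\Fpbar \otimes_{k_L} M_L$ for some finite Galois extension $L$ of $\Qp$, where $k_L$ is the residue field of $L$ and $M_L=M^{\Gal(\overline{\QQ}_p/L)}$. The fibers of $M$ are those of $M_L$, and $\phi$ permutes these transitively. They are therefore all isomorphic, and our bijection is compatible with the automorphisms of $E$.

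Now let $E$ be arbitrary. Recall that if $\Lambda$ is a finitely generated $E$-algebra, then its finite dimensional simple modules correspond to the $\mathrm{Aut}(\overline{E}/E)$-orbits of finite dimensional simple modules over $\overline{E} \otimes_E \Lambda$. This applies to the modules $M_L$, with $\Lambda$ a twisted group algebra over $k_L \otimes E$, and to the finite dimensional smooth representations of $\mathcal{W}$. The bijection over $\overline{E}$ therefore descends to $E$.
\end{proof}

\begin{proof}[Proof of theorem C]
The dimension $d$ of $N$ over $\Qp$ is at least $2$. Let $N_0=\OO_F^{n-1} \subset N$, let $u_1,\hdots,u_d$ be a $\Zp$-basis of $N_0$, and let $x_1,\hdots,x_d$ be the corresponding coordinates on $N$.

(1) Let $k$ be a subfield of $\Fpbar$, generated by $c_1,c_2,\hdots$. With $\varpi$ as above, let $y=\sum_{j \geq 1}c_j\varpi^j$ and $\theta=(1+\varpi)^{x_1}(1+y)^{x_2}$. The field $K$ lies in the completed perfection of $k(\!(\varpi)\!)$. It contains the $c_j$, by induction and Hensel's lemma. So its residue field is $k$. The $\GG$-module $\Fpbar \otimes E$ is irreducible, by Galois descent. There are $2^{\aleph_0}$ pairwise non-isomorphic subfields $k$, and by theorem A they give pairwise non-isomorphic irreducible representations $\Omega(\theta,\Fpbar \otimes E)$.

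(2) Let $\Pi$ be the space of locally constant compactly supported functions $N \to E$. It is generated by $1_{N_0}$ under $E[\tau^{\ZZ}N]$. A non-zero subrepresentation contains a non-zero function supported in $N_0$. As $N_0$ is a pro-$p$-group, it contains one that is fixed by $N_0$, and so it contains $1_{N_0}$. Hence $\Pi$ is irreducible.

Let $r_i=[u_i]-1$. We have $1_{N_0}=(r_1 \cdots r_d)^{p-1}1_{pN_0}$ and $r_i^p 1_{pN_0}=0$. Let $\theta$ be any character. Since $d(p-1) \geq p$, the element $\theta(r_1 \cdots r_d)^{p-1}$ is a multiple in $\OO$ of one of the $\theta(r_i)^p$. So $1_{N_0}$ has image zero in $J_\theta(\Pi)$, and $J_\theta(\Pi)=0$.

(3) Let $E'=E(z)$ be the field of rational functions, and enumerate its elements as $c_0,c_1,\hdots$. Let $S$ be the $E'$-vector space with basis $(e_j)_{j \geq 0}$, and define endomorphisms of $S$ by $\xi_1e_j=e_{j+1}$ and $\xi_2e_j=c_je_0$.

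Let $T_1$ be a compact open subgroup of $T$ acting trivially on $N_0/pN_0$. Let $G_0=T_1 \ltimes N_0$ and $G_1=\tau G_0\tau^{-1}=T_1 \ltimes pN_0$. We make $G_0$ act on $W=S \oplus S$, through $G_0/G_1=N_0/pN_0$, by
\[ u(s,s')=(s+x_1(u)\xi_1s'+x_2(u)\xi_2s',\ s'). \]
Let $\mathcal{I}$ be the space of locally constant functions $G_0 \to W \oplus W$, with $G_0$ acting by right translation. We embed $W$ in $\mathcal{I}$ by $w \mapsto (g \mapsto (gw,0))$. Then $S \oplus 0 \subset \mathcal{I}^{G_0}$ and $0 \oplus S \subset \mathcal{I}^{G_1}$, both with countably infinite codimension. So $(s,0) \mapsto (0,s)$ extends to an $E'$-linear isomorphism $\mathcal{I}^{G_0} \to \mathcal{I}^{G_1}$.

For $i=0,1$, the representation $\mathcal{I}$ of $G_i$ is isomorphic to the space of locally constant functions $G_i \to \mathcal{I}^{G_i}$. Our isomorphism therefore extends to an $E'$-linear bijection $\tau : \mathcal{I} \to \mathcal{I}$ such that $\tau \circ g=(\tau g\tau^{-1}) \circ \tau$ for $g \in G_0$. As $T_1 \ltimes N=\cup_j \tau^{-j}G_0\tau^j$, this defines a smooth action of $\tau^{\ZZ}T_1U$. Letting $p \cdot \mathrm{Id}$ act by $z$, we get a smooth representation of the open subgroup $\B'=p^{\ZZ}\tau^{\ZZ}T_1U$ of $\B$.

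The operator $([u_i]-1)\tau$ acts on $S \oplus 0$ by $\xi_i$ for $i=1,2$, and $\xi_2\xi_1^je_0=c_je_0$. Hence $\Sigma=E[\B'] \cdot (e_0,0)$ contains $E' \cdot (e_0,0)$, and so is an $E'$-vector space. The compact induction $\ind_{\B'}^{\B}\Sigma$ is a non-zero cyclic $E[\B]$-module, so it has an irreducible quotient. Every non-zero polynomial in $p \cdot \mathrm{Id}$ acts surjectively on $\ind_{\B'}^{\B}\Sigma$, and hence on this quotient.
\end{proof}

\begin{rema}
Theorems A and A' hold, with the same proofs, for a Borel subgroup of any split connected reductive group over $F$ with connected center. Indeed, we only used that $U/[U,U]$ is the product of the simple root groups and that the simple roots define a split surjection of $T$ onto a power of $F^\times$.

Two questions are not settled here. We do not classify the irreducible representations that are not generic; theorem C shows that they cannot all be described by parameters of finite type. And for a character $\theta$ that does not satisfy the hypotheses of \S \ref{irreducible}, we do not determine which of the representations $\Omega(\theta,M)$ are irreducible.
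\end{rema}

\end{document}
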